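# Discrete solitons and the Ricci iteration on Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ricci iteration is known to converge to a Kähler–Einstein metric when there is one. In this article we study it on Fano manifolds that need not carry such a metric. If the manifold admits a Kähler–Ricci soliton and the time step is small, we prove that every orbit converges modulo automorphisms, exponentially fast, to a unique self-similar solution of the iteration. No symmetry is assumed, and the bound on the step does not depend on the initial metric. The bound cannot be removed: for each time step, including time one, we construct a Fano manifold with a soliton on which convergence fails. On an arbitrary Fano manifold, for steps below a dimensional constant, we obtain Perelman's bounds on the Ricci potential and the diameter along the entire orbit.

**Contents**

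1. Introduction
2. Canonical limits in Kähler geometry
3. The Ricci iteration and its solitons
4. Some energy estimates along the iteration
5. The Ricci iteration for an arbitrary Fano manifold
6. The Ricci iteration in the presence of a soliton
7. The Ricci iteration for large time steps

Bibliography

## 1 Introduction

The purpose of this article is to describe the long-time behavior of the Ricci iteration when it has no fixed point. The iteration was introduced by Rubinstein [R] as the backwards Euler scheme for the normalized Kähler–Ricci flow. Its fixed points, like those of the flow, are the Kähler–Einstein metrics. On many Fano manifolds there are none, and the flow settles instead into a steady motion by automorphisms, that is, a soliton.

Rest points and steady motions react differently to discretization. Consider the equation $\dot z=\sqrt{-1}z$ in the plane. Its backwards Euler scheme is $z_k=(1-\sqrt{-1}\tau)^{-k}z_0$, which keeps the rest point and destroys every circular orbit. A steady motion can be expected to survive when it is attracting and the step is small, and even then it will be deformed. We will see that this is what happens to Kähler–Ricci solitons.

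The main difficulty is global. The entropies that drive the flow to a soliton are not known to be monotone along the iteration, and a small error made at each step could accumulate. We control the error by an inequality valid on arbitrarily long time intervals, combined with the countability of the critical values of the entropy.

## 2 Canonical limits in Kähler geometry

Rubinstein proved that on a Fano manifold with a unique Kähler–Einstein metric the iteration converges for time steps $\tau>1$ [R, Proposition 3.3]; see also Keller [Ke]. The time one iteration was treated in [BBEGZ] when the K-energy is proper. Darvas and Rubinstein [DR] proved convergence modulo automorphisms for all $\tau>0$ whenever a Kähler–Einstein metric exists. K. Zhang [Z] extended this to constant scalar curvature metrics. All of these theorems assume that the iteration has a fixed point. For solitons, [R, §9] proposes a different system, twisted by the soliton vector field and defined on invariant metrics. Here we study the original iteration.

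More is known for the flow. Perelman bounded the Ricci potential, the diameter and the scalar curvature on every Fano manifold (see [ST]). When a soliton exists, the flow converges to it modulo automorphisms. This is due to Tian–Zhu [TZ2] and Tian–Zhang–Zhang–Zhu [TZZZ] for invariant initial data, and to Dervan–Székelyhidi [DS, Corollary 1.5] in general. We will use this theorem, as well as the compactness theorem of Chen–Wang [CW].

**Setup and notation.** Let $M$ be a Fano manifold of dimension $n$ and let $G=\mathrm{Aut}(M)_0$. We write metrics on $K_M^{-1}$ additively, so that $e^{-\varphi}$ is a volume form and the difference of two metrics is a function. Let $\mathcal H$ be the set of smooth metrics with $\omega_\varphi=\sqrt{-1}\partial\bar\partial\varphi>0$. Put

$$
L(\varphi)=-\log\int e^{-\varphi},\qquad p_\varphi=e^{L(\varphi)-\varphi},\qquad m_\varphi=\frac{\omega_\varphi^n}{\int\omega_\varphi^n},\qquad f_\varphi=\log\frac{p_\varphi}{m_\varphi},\qquad H(\varphi)=\int f_\varphi\,dp_\varphi .
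$$

Then $\mathrm{Ric}\,\omega_\varphi-\omega_\varphi=\sqrt{-1}\partial\bar\partial f_\varphi$. The function $f_\varphi$ vanishes somewhere, and $H_M:=\inf_{\mathcal H}H\ge0$. We use $\Delta=\mathrm{tr}_\omega\sqrt{-1}\partial\bar\partial$ and $|\nabla u|^2=|\bar\partial u|^2$.

For a real holomorphic vector field $\eta$ let $\theta_\eta(\varphi)=\frac d{ds}\big|_{s=0}\exp(s\eta)^*\varphi$. A Kähler–Ricci soliton is a metric for which $\nabla^{1,0}f_\varphi$ is holomorphic. Any two solitons differ by an element of $G$ and a constant [TZ1].

We recall three standard facts.

(i) [F, §2.4] Let $\square=\bar\partial^*\bar\partial$, with the adjoint taken in $L^2(p_\varphi)$. Then $\|\bar\partial\nabla^{1,0}u\|^2=\langle\square(\square-1)u,u\rangle$. Hence, for real $u$,

$$
\mathrm{Var}_{p_\varphi}(u)\le\int|\nabla u|^2dp_\varphi, \tag{1}
$$

with equality exactly when $\nabla^{1,0}u$ is holomorphic.

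(ii) [Be] If $\varphi_{\mathrm{Re}\,s}$ is locally bounded and plurisubharmonic jointly on $M$ and in $s$, then $L(\varphi_s)$ is convex in $s$.

(iii) The flow $\dot\varphi=-f_\varphi$ exists for all time [Ca]. Along it (see [He])

$$
\dot f=\Delta f+f-H,\qquad \frac{dH}{dt}=\mathrm{Var}_p(f)-\int|\nabla f|^2dp\le0. \tag{2}
$$

## 3 The Ricci iteration and its solitons

The time $\tau$ Ricci iteration is the sequence of Kähler forms in $2\pi c_1(M)$ defined by

$$
\omega_k=\omega_{k-1}+\tau\omega_k-\tau\,\mathrm{Ric}\,\omega_k,\qquad k\in\mathbb N. \tag{3}
$$

For $\tau\le1$ it exists and is unique for every $\omega_0$ [A, Y]. A subscript $k$ always refers to $\omega_k$.

**Definition 3.1.** *A Kähler form $\omega$ is a time $\tau$ discrete soliton if, for some automorphism $h$,*

$$
\mathrm{Ric}\,\omega-\omega=\frac{h^*\omega-\omega}{\tau}. \tag{4}
$$

Equivalently, $\omega_k=(h^{-k})^*\omega$ solves (3). For $\tau=1$ the equation reads $\mathrm{Ric}\,\omega=h^*\omega$. The following is our main result.

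**Theorem 3.2.** *Let $M$ be a Fano manifold with a Kähler–Ricci soliton $\omega_*$. There are $\tau_0,c>0$, depending only on $M$, such that for $0<\tau\le\tau_0$ the following hold.*

*(i) There is a time $\tau$ discrete soliton $(\omega^\tau,h_\tau)$. The form $\omega^\tau$ is unique up to automorphisms, and can be chosen to converge smoothly to $\omega_*$ as $\tau\to0$.*

*(ii) For every initial metric $\omega_0$ there is $g\in G$ such that*

$$
\|(g\,h_\tau^k)^*\omega_k-\omega^\tau\|_{C^\ell}\le C_\ell\, e^{-ck\tau}\qquad\text{for all }k,\ell .
$$

*The constants $C_\ell$ may depend on the orbit.*

This applies, for instance, to all toric Fano manifolds [WaZ], among them the blow-ups of $\mathbb P^2$ at one and two points. The global part of the proof needs no hypothesis on $M$.

**Theorem 3.3.** *There are $\tau(n),A(n)>0$ with the following properties. Let $M$ be any Fano manifold of dimension $n$.*

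*(i) If $\tau\le\tau(n)$, every orbit satisfies $\sup|f_k|+\mathrm{diam}(M,\omega_k)\le A(n)$ for all sufficiently large $k$.*

*(ii) For each $\varepsilon>0$ there is $\tau(M,\varepsilon)>0$ such that every orbit with $\tau\le\tau(M,\varepsilon)$ satisfies $\limsup_k H_k\le H_M+\varepsilon$.*

In the Kähler–Einstein case the iteration converges for every time step, so one would hope to remove $\tau_0$ from Theorem 3.2. This is impossible.

**Theorem 3.4.** *For each $\tau_1\in(0,1)$ there are a Fano manifold $M$ admitting a Kähler–Ricci soliton, and a compact group $K\subset G$, with the following property. If $\tau\ge\tau_1$ and $\{\omega_k\}$ is a $K$-invariant solution of (3), then there are no $g_k\in G$ for which $g_k^*\omega_k$ converges smoothly to a Kähler form.*

For $\tau_1\le\tau\le1$ this applies to the orbit of every $K$-invariant metric, although the flow starting at the same metric converges.

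**Remark 3.5.** We do not prove convergence on manifolds without a soliton. Nor do we obtain an upper bound for the scalar curvature in Theorem 3.3, or decide whether part (i) of that theorem holds for all $\tau\le1$.

Throughout Sections 4–6 we assume $\tau\le1/(2n)$. We lift (3) to $\mathcal H$ in one of two ways, which differ only by additive constants:

$$
\varphi_k+\tau f_k=\varphi_{k-1}, \tag{5}
$$

$$
P(\varphi_k)=\varphi_{k-1},\qquad P(\varphi):=(1-\tau)\varphi-\tau\log m_\varphi . \tag{6}
$$

Evaluating at a maximum of $\varphi-\psi$ gives the comparison principle

$$
(1-\tau)\sup(\varphi-\psi)\le\sup\big(P(\varphi)-P(\psi)\big). \tag{7}
$$

Thus $\varphi\mapsto f_\varphi$, plus the identity, is accretive for the oscillation norm. The error estimate of Crandall and Liggett [CL] therefore compares the iteration with the flow $\varphi(t)$ starting at $\varphi_0$:

$$
\mathrm{osc}\big(\varphi_k-\varphi(k\tau)\big)\le C_T\sqrt\tau\ \mathrm{osc}f_0,\qquad k\tau\le T, \tag{8}
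$$

where $C_T$ depends only on $T$.

## 4 Some energy estimates along the iteration

In this section we find a substitute for (2). We use the normalization (5), and begin with a discrete form of the lower bound for the scalar curvature.

**Lemma 4.1.** *If $(k-1)\tau\ge1$, then $m_k\le e^{3n\tau}m_{k-1}$ and $\Delta_kf_k\ge-2n$.*

*Proof.* Let $b_k=(1-\tau)\sup(m_k/m_{k-1})^{1/n}$ and let $k\ge2$. At a point where the supremum is attained, $\mathrm{Ric}\,\omega_k\ge\mathrm{Ric}\,\omega_{k-1}$. By (3) this says

$$
(2-\tau)\omega_{k-1}\ge(1-\tau)\omega_k+\omega_{k-2}.
$$

Minkowski's determinant inequality gives $b_k\le1+(1-\tau)(1-1/b_{k-1})$. By induction $b_k\le k/(k-1)$. Hence $(m_k/m_{k-1})^{1/n}\le\frac{1+\tau}{1-\tau}$ when $(k-1)\tau\ge1$, which gives the first claim. The second follows from $\tau\Delta_kf_k=\mathrm{tr}_{\omega_k}\omega_{k-1}-n$ and the arithmetic-geometric mean inequality. ∎

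**Lemma 4.2.** *If $(k-1)\tau\ge1$, then $L(\varphi_{k-1})-L(\varphi_k)\ge\tau H_k-4n\tau^2$.*

*Proof.* Let $\Lambda(s)=\log\int e^{-sf_k}dp_k$. The left side equals $-\Lambda(\tau)$. For $0<s\le\tau$, Lemma 4.1 gives

$$
\int|\nabla f_k|^2e^{-sf_k}dp_k=-\frac1{1-s}\int\Delta_kf_k\;e^{(1-s)f_k}dm_k\le4n\,e^{\Lambda(s)}.
$$

Applying (1) to $e^{-sf_k/2}$ we get $(1-ns^2)e^{\Lambda(s)}\le e^{2\Lambda(s/2)}$. So $\Lambda(s)\le2\Lambda(s/2)+2ns^2$. Iterating, and using $\Lambda'(0)=-H_k$, we obtain $\Lambda(\tau)\le-\tau H_k+4n\tau^2$. ∎

The next argument combines He's use of geodesics to estimate $H$ [He] with a form of the principle of least action (cf. Lempert [L]).

**Proposition 4.3.** *For every $\chi\in\mathcal H$ and all $k>j\ge1/\tau$,*

$$
\frac1{k-j}\sum_{i=j+1}^kH_i\le H(\chi)+\frac{\mathrm{osc}(\varphi_j-\chi)}{(k-j)\tau}+4n\tau. \tag{9}
$$

*Proof.* For $\varphi,\psi\in\mathcal H$ let $v_0\le\psi-\varphi\le v_1$ be the endpoint velocities of the weak geodesic from $\varphi$ to $\psi$. By Darvas [D], $\int|v_0|\,dm_\varphi=\int|v_1|\,dm_\psi$ is a distance on $\mathcal H$. Moreover $\int v_0\,dm_\varphi=\int v_1\,dm_\psi$ is the difference of the Aubin–Mabuchi energies. Consequently

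$$
\delta(\varphi,\psi):=\int(-v_0)_+dm_\varphi=\int(-v_1)_+dm_\psi\le\int(\varphi-\psi)_+dm_\psi ,
$$

and $\delta$ satisfies the triangle inequality.

Normalize $\sup(\chi-\varphi_j)=0$, so that $\delta(\chi,\varphi_j)=0$. Let $t=(k-j)\tau$, and let $v$ be the initial velocity of the geodesic from $\chi$ to $\varphi_k$. For $\lambda\in\mathbb R$ apply the triangle inequality to the chain consisting of $\chi$ and the metrics $\varphi_i-\lambda(i-j)\tau$, $j\le i\le k$. This gives

$$
\int(\lambda-v/t)_+\,dm_\chi\le\frac1{k-j}\sum_{i=j+1}^k\int(\lambda+f_i)_+\,dm_i .
$$

Integrating against $e^{-\lambda}d\lambda$ yields $\int e^{-v/t}dm_\chi\le1$. By Jensen's inequality $\int(-v/t-f_\chi)\,dp_\chi\le0$. Convexity of $L$ now gives

$$
L(\chi)-L(\varphi_k)\le-\int v\,dp_\chi\le tH(\chi).
$$

Since $L(\varphi_j)\le L(\chi)+\mathrm{osc}(\varphi_j-\chi)$, summing Lemma 4.2 proves (9). ∎

## 5 The Ricci iteration for an arbitrary Fano manifold

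We first show that a bound on $H$ at one time gives pointwise estimates at later times. Fix $\varphi\in\mathcal H$ with $H(\varphi)\le b$, and write $p,m,f$ for $p_\varphi,m_\varphi,f_\varphi$. Let $\varphi'\in\mathcal H$ solve

$$
m_{\varphi'}=p,\qquad w:=\varphi'-\varphi,\qquad\inf w=0 .
$$

Thus $\omega'=\omega_{\varphi'}$ satisfies $\mathrm{Ric}\,\omega'=\omega_\varphi$. In the next two lemmas all constants depend only on $n$ and $b$.

**Lemma 5.1.** *One has $\mathrm{diam}(M,\omega')\le C$. Consequently,*

$$
\sup(\psi-\varphi')\le\int(\psi-\varphi')\,dp+C\qquad\text{for all }\psi\in\mathcal H. \tag{10}
$$

*Proof.* Relative to $\omega'$, the positive form $\mathrm{Ric}\,\omega'$ has determinant $e^{-f}$, and its trace has $p$-mean $n$. Also $\int f_+dp\le b+1$. By Markov's inequality, $\mathrm{Ric}\,\omega'\ge c\,\omega'$ on a set $E$ with $p(E)\ge3/4$.

Fix $x\in M$. For almost every $y$ let $\gamma_y:[0,1]\to M$ be the minimizing $\omega'$-geodesic from $x$ to $y$. The second variation formula gives

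$$
d(x,y)^2I(y)\le C,\qquad I(y):=\int_0^1\sin^2(\pi s)\,1_E(\gamma_y(s))\,ds .
$$

By Bishop's comparison theorem the map $y\mapsto\gamma_y(s)$ has Jacobian at least $s^{2n}$. So $p\{y:\gamma_y(s)\in E\}\ge1/2$ when $s^{2n}\ge1/2$, and $\int I\,dp\ge c_n>0$. As $I\le1$, it follows that $p(B(x,C))\ge c_n/2$. This holds for every $x$, so the diameter is bounded. Inequality (10) follows from $\Delta_{\omega'}(\psi-\varphi')\ge-n$ and the lower bound for Green's function in [BM, Theorem 3.2]. ∎

**Lemma 5.2.** *There is $\alpha>0$ such that $\int e^{2\alpha(\varphi'-\psi)}dp\le C$ for all $\psi\in\mathcal H$ with $\sup(\psi-\varphi')=0$.*

*Proof.* By (10), $\int w\,dp+\int|\varphi-\psi|\,dp\le C$. Choose a uniform $s_0$ with $p\{|\varphi-\psi|\le s_0\}\ge3/4$. The function

$$
\Gamma(s)=L(\varphi)-L\big(\max(\varphi,\psi+s)\big)=\log\int\min(1,e^{\varphi-\psi-s})\,dp
$$

is concave by (ii). It satisfies $\Gamma(-s_0)\ge\log\frac34$ and $\Gamma(s_0+\log4)\le\log\frac12$. Hence $\Gamma(s)\le C-cs$ for $s\ge0$. Since $p\{\varphi-\psi>s\}\le e^{\Gamma(s)}$, there is a uniform $\gamma>0$ with

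$$
\int e^{\gamma(\varphi-\psi)}dp\le C. \tag{11}
$$

By the Cauchy–Schwarz inequality it remains to bound an exponential moment of $w$. We use a smooth version of an envelope construction from [DDL]. For large $C$ the set $E'=\{w\le C,\ f\le C\}$ has $p(E')\ge1/2$, so $m(E')\ge c$. Choose $\varepsilon>0$ with $(1+\varepsilon)^n(1-c/2)<1$, and solve the Aubin–Yau equation

$$
m_\chi=(1+\varepsilon)^ne^{\chi-\varphi+\varepsilon w}\,m .
$$

At a maximum of the exponent $\omega_\chi\le(1+\varepsilon)\omega_\varphi$. Hence $\chi\le\varphi-\varepsilon w$ everywhere. Since $m_\chi$ has mass one, the exponent exceeds $-\log2$ somewhere on $E'$. Thus $\sup(\chi-\varphi')\ge-C$. Applying (11) to $\chi-\sup(\chi-\varphi')$ gives $\int e^{\gamma\varepsilon w}dp\le C$. ∎

By regularization, Lemma 5.2 holds for all plurisubharmonic $\psi$. The constant in Kołodziej's estimate depends only on the dimension, on such an integrability bound, and on an $L^2$ bound for the density [DGG, Theorem A]. Therefore

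$$
u\in\mathcal H,\quad\|m_u/p\|_{L^2(p)}\le B\quad\Longrightarrow\quad\mathrm{osc}(u-\varphi')\le C(n,b,B). \tag{12}
$$

**Proposition 5.3.** *There is $T_0=T_0(n,b)$ such that the iteration starting at $\varphi_0=\varphi$ satisfies*

$$
\mathrm{osc}(\varphi_k-\varphi')+\sup|f_k|\le C(n,b,T)\qquad\text{for }T_0\le k\tau\le T .
$$

*The same estimate holds for the flow starting at $\varphi$.*

*Proof.* Use the normalization (6) with $L(\varphi)=0$. Then $v_k=\varphi_k-\varphi$ satisfies

$$
(1-\tau)v_k-v_{k-1}=\tau\log(m_k/p).
$$

Jensen's inequality and induction give $\int v_k\,dp\le0$. By (10), $\varphi_k\le\varphi'+C$.

For the lower bound we discretize a subsolution of the kind used in [GZ]. Solve $m_u=e^{\alpha w}p/\int e^{\alpha w}dp$ with $\sup(u-\varphi')=0$. By Lemma 5.2 and (12), $|u-\varphi'|\le C$. Starting from $s_0=B_0=0$, define

$$
s_k=\min\Big(1,\frac{s_{k-1}+\tau\alpha}{1-\tau}\Big),\qquad(1-\tau)B_k=B_{k-1}+\tau(C'-n\log s_k),\qquad\chi_k=(1-s_k)\varphi+s_ku-B_k .
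$$

We have $m_{\chi_k}\ge s_k^nm_u$. Since $(1-\tau)s_k-s_{k-1}\in[-\tau,\tau\alpha]$ and $w\ge0$, we also have

$$
\big((1-\tau)s_k-s_{k-1}\big)(u-\varphi)\le\tau(\alpha w+C).
$$

So $P(\chi_k)\le\chi_{k-1}$ if $C'$ is large, and (7) gives $\varphi_k\ge\chi_k$. Now $s_k\ge\min(1,\alpha k\tau)$, whence $-\sum_k\tau\log s_k\le1/\alpha$. It follows that

$$
|\varphi_k-\varphi'|\le C(n,b,T)\qquad\text{for }1/\alpha\le k\tau\le T+2 .
$$

Put $q_k=(\varphi_k-\varphi_{k-1})/\tau=\varphi_k+\log m_k$, which differs from $-f_k$ by a constant. Lemma 4.1 gives $q_k\le q_j+C$ when $1/\alpha+2\le j\tau\le k\tau\le T+2$. In this range the average of $q$ over $\lceil1/\tau\rceil$ consecutive steps is bounded, because the sum telescopes. Averaging over the preceding steps bounds $q_k$ from above, and averaging over the following steps bounds it from below. This proves the estimate with $T_0=1/\alpha+4$.

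Finally let $\tau\to0$. By (8), the bound on the potentials and their Lipschitz bound in time, both in the oscillation norm, pass to the flow. ∎

The next lemma follows the method of auxiliary equations of Guo–Phong–Song–Sturm [GPSS] and Guedj–Tô [GT].

**Lemma 5.4.** *If $|f_\varphi|\le A$, then $\mathrm{diam}(M,\omega_\varphi)\le C(n,A)$ and*

$$
\|v\|^2_{L^{4n/(2n-1)}(m)}\le C(n,A)\int(|\nabla v|^2+v^2)\,dm. \tag{13}
$$

*Proof.* Let $F\ge0$ be smooth with $\|F\|_{L^2(m)}\le1$, and solve $m_u=(1+F)m/\int(1+F)\,dm$. Estimate (12) applies to both $u$ and $\varphi$. So $\rho=1+\sup(u-\varphi)-(u-\varphi)$ satisfies $1\le\rho\le C$ and $-\Delta\rho\ge n(F/2)^{1/n}-n$. Integration by parts gives $\int(-\Delta\rho/\rho)v^2dm\le\int|\nabla v|^2dm$. Taking the supremum over $F$ proves (13). A Sobolev inequality bounds the volume of unit balls from below, and hence bounds the diameter. ∎

To exploit (9) we need levels of $H$ that the flow crosses in bounded time. We obtain them from the following theorem.

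**Theorem 5.5.** [CW, Theorems 1.2 and 1.5] *Consider a sequence of normalized Kähler–Ricci flows on Fano $n$-folds, defined for $|t|<2$. Assume uniform bounds on the Sobolev constant, the diameter, $|f|$, $|\nabla f|$ and the scalar curvature. Then a subsequence of the time zero slices, with their anticanonical polarizations, converges to a normal projective variety with log terminal singularities. The convergence is smooth away from a closed set of Minkowski codimension at least four, and no volume is lost.*

For related compactness arguments with varying initial metrics see [WZ].

**Lemma 5.6.** *For every $b>0$ outside a countable set, there are $a<b$ and $T$ such that every flow on a Fano $n$-fold with $H(\varphi(0))\le b$ satisfies $H(\varphi(T))\le a$.*

*Proof.* If the conclusion fails for $b$, there are flows $\varphi^j$ with $b-1/j\le H\le b$ on $[0,j]$.

We check the hypotheses of Theorem 5.5. Proposition 5.3 and (2) bound $|f|$ for $t\ge T_0$. Bando's maximum principle argument [B] then bounds $|\nabla f|$ and $|\Delta f|$ for $t\ge T_0+2$. By (13), Perelman's entropy $\mu(g(t),\sigma)$ is bounded below for $\sigma$ in any fixed compact subinterval of $(0,\infty)$. By its monotonicity [P], one time unit later it is bounded below for all $\sigma\in(0,1]$. This gives the usual Sobolev inequality [Ye, Zq].

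Choose $t_j\in[T_0+6,T_0+7]$ at which $-dH/dt\le1/j$. Let $Y$ be a limit of these slices; it is a $\mathbb Q$-Fano variety. By (2),

$$
\langle(\square-1)(f-H),f-H\rangle\le1/j .
$$

Split $f-H$ according to the spectrum of $\square$ at $1+j^{-1/2}$. The upper part has $(1,0)$-gradient tending to zero in $L^2$. By (i), $\bar\partial\nabla^{1,0}$ of the lower part tends to zero in $L^2$. So the limit Ricci potential is bounded and has holomorphic gradient on the regular set. Thus $Y$ carries a singular Kähler–Ricci soliton with $H=b$.

Let $\nu$ be the Duistermaat–Heckman probability measure of the torus generated by the soliton field, acting canonically on the anticanonical ring of $Y$. The value of $H$ at the soliton is

$$
b=-\log\min_\eta\int e^{\langle\eta,y\rangle}d\nu(y)
$$

(see [BW] and [DS, proof of Theorem 3.2]). The measure $\nu$ is determined by the Hilbert function of a finitely generated multigraded algebra. There are only countably many such functions. ∎

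*Proof of Theorem 3.3.* Fix $b>H_M$ as in Lemma 5.6, with $T\ge T_0(n,b)$. Assume $8n\tau<\min(b-H_M,\,b-a)$. Letting $k\to\infty$ in (9) gives $\liminf H_k\le H_M+4n\tau<b$. So there is $j\ge1/\tau$ with $H_j\le b$.

Given any such $j$, let $\chi$ be the result of running the flow from $\varphi_j$ for time $T$, and let $i=j+\lceil T/\tau\rceil$. Then $H(\chi)\le a$. By Proposition 5.3 both $\chi$ and $\varphi_i$ are within bounded oscillation of $\varphi_j'$, so $\mathrm{osc}(\varphi_i-\chi)\le C(n,b)$. Apply (9) starting at $i$, on a time interval of length at least $2C(n,b)/(b-a)$. We find a later index at which $H\le b$. Hence, from some time on,

$$
\text{the times }k\tau\text{ at which }H_k\le b\text{ have gaps bounded in terms of }n\text{ and }b. \tag{14}
$$

Proposition 5.3 and Lemma 5.4 now bound $|f_k|$ and the diameter by $C(n,b)$ for all large $k$.

To prove (i) it remains to bound $H_M$ in terms of $n$. The boundedness of Fano manifolds [KMM] and Tian's estimate [T] give a metric with $\mathrm{Ric}\,\omega\ge\beta(n)\omega$, $\beta(n)>0$ (cf. [Hi]). The Ricci potential of the Kähler form $\mathrm{Ric}\,\omega$ is then at most $-n\log\beta(n)$. So one $b>1-n\log\beta(n)$ serves for all $M$.

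For (ii) take $b<H_M+\varepsilon/2$ and let $k$ be large. By (14) and (i) there is $j$ with $H_j\le b$, $|f_j|\le A(n)$ and $2\le(k-j)\tau\le C$. Let $i=k-\lceil\tau^{-3/4}\rceil$. By (8) and (2) there is $\chi$ with $H(\chi)\le b$ and $\mathrm{osc}(\varphi_i-\chi)\le C\sqrt\tau$. So (9) gives $H_l\le b+C\tau^{1/4}$ for some $l\in(i,k]$. The one-step case of (9) shows that $H$ increases by at most $4n\tau$ in each step. Therefore $H_k\le b+C\tau^{1/4}$, with $C=C(n,b)$. ∎

## 6 The Ricci iteration in the presence of a soliton

Let $\varphi_*$ be a soliton, and let $K\subset G$ be the identity component of the stabilizer of $\omega_*$. Put $\mathfrak p=J\,\mathrm{Lie}(K)$, and let $\mathfrak z$ be its $K$-invariant part. Then $f_*=\theta_\xi(\varphi_*)+\mathrm{const}$ with $\xi\in\mathfrak z$. The operator

$$
\mathcal L=\Delta_*+\xi+1
$$

is self-adjoint on real functions in $L^2(p_*)$. By (1) its kernel is $\{\theta_\eta(\varphi_*):\eta\in\mathfrak p\}$, and it is negative definite on the complement of the kernel and the constants.

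**Lemma 6.1.** *For small $\tau$ there are $K$-invariant $\varphi^\tau\in\mathcal H$ and $\xi_\tau\in\mathfrak z$ solving (4) with $h_\tau=\exp(\tau\xi_\tau)$. They are bounded in $C^\infty$ and converge to $\varphi_*$ and $\xi$ as $\tau\to0$.*

*Proof.* For $\varphi=\varphi_*+\psi$ it suffices to solve

$$
\log m_\varphi+\varphi+\int_0^1\big(\theta_\eta(\varphi_*)+\eta\psi\big)\circ\exp(s\tau\eta)\,ds=0 .
$$

After adding a constant to $\varphi_*$, the triple $(\tau,\eta,\psi)=(0,\xi,0)$ is a solution. Let $W^\ell_K$ be the $L^2$ Sobolev space of $K$-invariant functions, with $\ell$ large. Near this solution the left side is a $C^1$ map $\mathbb R\times\mathfrak z\times W_K^{\ell+2}\to W_K^\ell$, since the function being composed lies in $W_K^{\ell+1}$. Its derivative in $(\eta,\psi)$ is $\theta_\eta(\varphi_*)+\mathcal L\psi$. This is an isomorphism when $\psi$ is restricted to $(\ker\mathcal L)^\perp$. The implicit function theorem and elliptic regularity finish the proof. ∎

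Next we show that Theorem 3.3 brings every orbit close to a soliton. Let $\rho(\varphi)$ be the infimum of $\mathrm{osc}(\varphi-\chi)$ over all solitons $\chi$.

**Lemma 6.2.** *Given $r,A>0$ there is $\varepsilon>0$ such that $|f_\varphi|\le A$ and $H(\varphi)\le H_M+\varepsilon$ imply $\rho(\varphi)\le r$.*

*Proof.* Otherwise there are $\varphi^j$ with $|f|\le A$, $H\to H_M$ and $\rho>r$. Along the flows starting at these metrics, (2) and Proposition 5.3 give $\mathrm{osc}f\le A'$ for all $t$ and $j$. So $\rho$ is $A'$-Lipschitz in $t$. It tends to zero along each flow by [DS, Corollary 1.5]. Hence $\rho(\varphi^j(t_j))=r/2$ for some $t_j\ge r/(2A')$.

After applying automorphisms and adding constants, both $\varphi^j-\varphi_*$ and $\dot\varphi^j$ are uniformly bounded on $[t_j-r/(2A'),\,t_j]$. By the interior estimates for the flow [SzT], $\varphi^j(t_j)$ subconverges smoothly in $\mathcal H$. The limit minimizes $H$, so it is a soliton by (1) and (2). But it has $\rho=r/2$, a contradiction. ∎

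We now study orbits near $\varphi^\tau$, with constants independent of $\tau$. Write $h=h_\tau$. Let $\varphi_k$ and $\hat\varphi_k$ solve (6), with $\hat\varphi_0=\varphi^\tau$, so that $\hat\omega_k=(h^{-k})^*\omega^\tau$. Put $u_k=\varphi_k-\hat\varphi_k$ and $t_k=k\tau$. If $|u_0|\le r$, then $|u_k|\le e^{2t_k}r$ by (7). Let $\|\cdot\|_\ell$ denote a fixed $L^2$ Sobolev norm of order $\ell$.

**Lemma 6.3.** *Given $\ell\ge1$ and $T$ there are $r_0,C>0$, independent of $\tau$, such that $|u_0|\le r\le r_0$ implies $\|u_k\|_\ell\le Cr$ for $\ell+3\le t_k\le T$.*

*Proof.* On $[0,T]$ the metrics $\hat\omega_k$ lie in a compact family, and $\hat\omega_k=\hat\omega_{k-1}+O(\tau)$. With $F_k=\log(m_k/\hat m_k)$ we have

$$
\frac{u_k-u_{k-1}}\tau=u_k+F_k. \tag{15}
$$

Below, $o(1)$ refers to $r\to0$ and is uniform in $\tau$.

We first show that $\omega_k=\hat\omega_k+o(1)$ for $t_k\ge3$. Let $\lambda_i$ be the eigenvalues of $\hat\omega_k$ relative to $\omega_k$, and put $S_k=\sum\lambda_i$ and $\sigma_k=\log(S_k/n)$. Note that

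$$
S_k-n+F_k=\sum_i(\lambda_i-1-\log\lambda_i). \tag{16}
$$

By Cauchy–Schwarz, $\langle\omega_{k-1},\hat\omega_k\rangle_{\omega_k}\mathrm{tr}_{\omega_{k-1}}\hat\omega_k\ge S_k^2$. So the Chern–Lu inequality and (3) give

$$
\tau\Delta_k\sigma_k\ge e^{\sigma_k-\sigma_{k-1}-C\tau}-1-C\tau S_k .
$$

Since $k(e^x-1)\ge(k-1)x-1$, it follows that

$$
t_k\Delta_k\sigma_k\ge(k-1)(\sigma_k-\sigma_{k-1})-C(1+S_k).
$$

Maximize $Q_k=t_k\sigma_k-r^{-1/2}u_k$ over $M$ and $0\le t_k\le T$. If the maximum occurs at $k=0$, it is $o(1)$. Otherwise $(Q_k-Q_{k-1})/\tau-\Delta_kQ_k\ge0$ at the maximum point. Using (15) and $\Delta_ku_k=n-S_k$, we obtain there

$$
S_k-n+F_k\le C\sqrt r\,(1+S_k).
$$

By (16) all $\lambda_i$ are $1+o(1)$ at that point, and the maximum is again $o(1)$. Thus $S_k\le n+o(1)$ for $t_k\ge1$.

For $t_k\ge3$, average (15) over the last $\lceil\sqrt r/\tau\rceil$ steps. Lemma 4.1 gives $F_k\le F_j+C(t_k-t_j)$ for these steps $j$, so $F_k\le C\sqrt r$. Now (16) shows that $\lambda_i=1+o(1)$ everywhere.

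For the higher estimates write $F_k=\Delta_{\hat\omega_k}u_k+\mathcal N_k$. By concavity $\mathcal N_k\le0$. Multiplying (15) by $u_k+Cr\ge0$, integrating and summing, we get $\sum_{0<t_k\le T}\tau\|u_k\|_1^2\le Cr^2$.

The term $\mathcal N_k$ vanishes to second order in $\partial\bar\partial u_k$. So for $t_k\ge3$ and $1\le s\le\ell$, Moser's inequality gives $\|\mathcal N_k\|_{s-1}\le o(1)\|u_k\|_{s+1}$. Pair (15) with $u_k$ in the norm of order $s$. Gårding's inequality yields

$$
\frac{\|u_k\|_s^2-\|u_{k-1}\|_s^2}{\tau}+c\|u_k\|_{s+1}^2\le Cr^2. \tag{17}
$$

Suppose $\sum_{s+2\le t_k\le T}\tau\|u_k\|_s^2\le Cr^2$. Then $\|u_k\|_s\le Cr$ for some $t_k\in[s+2,s+3)$. Summing (17) from that index gives $\|u_k\|_s\le Cr$ for $t_k\ge s+3$, and also the supposition with $s+1$ in place of $s$. The lemma follows by induction. ∎

**Lemma 6.4.** *There are $T,C>0$ such that the following holds for all small $\tau$ and $r$, with $N=\lfloor T/\tau\rfloor$. If $\mathrm{osc}(\varphi_0-\varphi^\tau)\le r$, there is $\eta\in\mathfrak p$ with $|\eta|\le Cr$ and*

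$$
\mathrm{osc}\big((h^N\exp\eta)^*\varphi_N-\varphi^\tau\big)\le r/2 .
$$

*Proof.* Normalize $|u_0|\le r$ and put $v_k=r^{-1}u_k\circ h^k$. By Lemma 6.3 these functions are bounded in $C^3$ for $n+7\le t_k\le T$. Equation (15) becomes

$$
\frac{v_k-v_{k-1}\circ h}\tau=\Delta_{\omega^\tau}v_k+v_k+O(r).
$$

Hence, along any sequence of orbits with $\tau,r\to0$, a subsequence converges uniformly on $[n+8,T]$ to a solution of $\dot v=\mathcal Lv$. It satisfies $|v(n+8)|\le e^{2(n+8)}$, a bound independent of $T$.

By the spectral properties of $\mathcal L$, we may fix $T$ so that every such solution has $\mathrm{osc}(v(T)-\theta_\zeta(\varphi_*))\le1/4$ for some $\zeta\in\mathfrak p$ with $|\zeta|\le C$. Up to a constant,

$$
\big(h^N\exp(-r\zeta)\big)^*\varphi_N-\varphi^\tau=r\big(v_N-\theta_\zeta(\varphi^\tau)\big)+O(r^2).
$$

Along the subsequence this has oscillation at most $r(1/4+o(1))$. So the lemma cannot fail along a sequence with $\tau,r\to0$. ∎

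*Proof of Theorem 3.2.* Existence is Lemma 6.1. Fix $r$ small enough for Lemma 6.4. By Theorem 3.3 and Lemmas 6.1 and 6.2 there is $\tau_0$, depending only on $M$, such that every orbit with $\tau\le\tau_0$ comes within oscillation $r$ of the $G$-orbit of $\varphi^\tau$. After shifting the index and applying an automorphism, we may assume $\mathrm{osc}(\varphi_0-\varphi^\tau)\le r$.

The iteration commutes with automorphisms, and $\exp\mathfrak p$ commutes with $h$. Repeated use of Lemma 6.4 therefore gives $\eta_j\in\mathfrak p$ with $|\eta_j|\le C2^{-j}$ and

$$
\mathrm{osc}\big((\exp\eta_1\cdots\exp\eta_j\;h^{jN})^*\varphi_{jN}-\varphi^\tau\big)\le2^{-j}r .
$$

The products converge to some $g\in G$, and $\mathrm{osc}((gh^{jN})^*\varphi_{jN}-\varphi^\tau)\le C2^{-j}$. Lemma 6.3, started at the indices $jN$, gives the same rate in every $C^\ell$ and at all intermediate indices. This proves (ii).

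Finally, the orbit of any discrete soliton $\omega$ consists of pull-backs of $\omega$ by automorphisms. By (ii), $\omega^\tau$ is a smooth limit of such pull-backs. The automorphisms subconverge by the Arzelà–Ascoli theorem, which proves uniqueness. ∎

## 7 The Ricci iteration for large time steps

In this section we prove Theorem 3.4. Fix an integer $q>68/\tau_1$. We will choose an integer $d$ large in terms of $q$ and $\tau_1$, and then an integer $l$ large in terms of $d$. Let

$$
Q=\{z_+z_-=z_1^2+\dots+z_q^2\}\subset\mathbb P^{q+1},
$$

with $\mathbb C^*$ acting by $(tz_+,t^{-1}z_-,z)$. Let $M\to\mathbb P^l$ be the $Q$-bundle associated with $\mathcal O(d)$. Let $K\subset G$ be generated by $SU(l+1)$ and the fiberwise action of $SO(q)\times S^1$.

We recall the description of invariant metrics (cf. [AJL, De]). On the open part of a fiber normalize $z_+z_-=1$, and set $x_1=\log|z_+|^2$ and $\cosh x_2=|z|^2$, $x_2\ge0$. Use the $SO(q,\mathbb C)\times\mathbb C^*$-invariant volume form as reference. A $K$-invariant $\varphi\in\mathcal H$ then corresponds to a smooth strictly convex function $u(x_1,x_2)$, even in $x_2$, which differs from $q\log(\cosh x_1+\cosh x_2)$ by a bounded function. Its gradient $(u_1,u_2)$ maps $\{x_2>0\}$ onto the triangle

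$$
\Pi=\{y_2>0,\ |y_1|+y_2<q\}.
$$

The horizontal part of $\omega_\varphi$ is $(l+1+d\,u_1)\omega_{FS}$, so $M$ is Fano when $l\ge dq$. On the orbit space, up to constant factors,

$$
p=e^{-u}\sinh^{q-2}(x_2)\,dx,\qquad m=\gamma(u_1)\,u_2^{q-2}\det D^2u\;dx,\qquad\gamma(y)=\Big(1+\frac{d\cdot y}{l+1}\Big)^l .
$$

Thus $\nabla u$ pushes $m$ forward to the probability measure $\nu$ on $\Pi$ with density proportional to $\gamma(y_1)y_2^{q-2}$.

As $l\to\infty$, $\gamma(y)e^{-d\cdot y}\to1$ in $C^\infty[-q,q]$. We take $l$ so large that this function lies between $1/2$ and $2$. We have $\log\int_\Pi e^{sy_1}y_2^{q-2}=q|s|+O(\log(2+|s|))$. So for large $d$ and all $\lambda\in\mathbb R$,

$$
\int y_1\,d\nu\ge\frac q2,\qquad-\log\int e^{-\lambda y_1}d\nu\le q(2d-|\lambda|)+O(\log(d+|\lambda|)), \tag{18}
$$

$$
-\log\nu\{|y_1|\le4\}\ge(q-4)d-O(\log d). \tag{19}
$$

The implied constants depend only on $q$.

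**Lemma 7.1.** *For large $l$ the manifold $M$ admits a Kähler–Ricci soliton.*

*Proof.* The function $u_1$ is the Killing potential of $S^1$, both on $Q$ and on $M$. It suffices to find $s\in\mathbb R$ and an $SO(q)\times S^1$-invariant metric $\psi$ on $K_Q^{-1}$ with

$$
\log m_\psi+\psi+s\,u_1+\log\big(\gamma(u_1)e^{-d\cdot u_1}\big)=0 ,
$$

for then $f=(s-d)u_1+\mathrm{const}$ on $M$. Without the last term, the Kähler–Einstein metric of $Q$ is a solution with $s=0$. The linearization there is $(\Delta+1)\dot\psi+\dot s\,u_1$. It is surjective, because the invariant kernel of $\Delta+1$ is spanned by $u_1$. The implicit function theorem applies. ∎

**Lemma 7.2.** *If a $K$-invariant solution of (3) converges modulo $G$, then some $K$-invariant metric satisfies, for some $a,R\in\mathbb R$,*

$$
f(x)=R+\frac{u(x-ae_1)-u(x)}\tau. \tag{20}
$$

*Proof.* By Blanchard's lemma $G$ acts on the base $\mathbb P^l$. We claim that $K$ is a maximal compact connected subgroup. Let $K'\supset K$ be compact and connected. Its image on the base is $PU(l+1)$. Let $\mathfrak k_0$ be the ideal of vertical fields in $\mathrm{Lie}(K')$. The kernels of restriction to the fibers are ideals of $\mathfrak k_0$, conjugate to one another under $K'$. Since $K'$ acts on $\mathfrak k_0$ by inner automorphisms, they coincide and hence vanish.

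So $\mathfrak k_0$ is a compact subalgebra of $\mathfrak{so}(q+2,\mathbb C)$ containing $\mathfrak{so}(q)\oplus\mathfrak{so}(2)$. It either equals the latter or is a compact real form. In the second case it is semisimple, so the Futaki invariant of $S^1$ vanishes. This contradicts the first inequality in (18), and proves the claim.

Suppose $g_k^*\omega_k\to\omega$. The groups $g_k^{-1}Kg_k$ accumulate in the compact stabilizer of $\omega$. By [MZ] they are conjugate into it for large $k$. So we may assume that $\omega$ is $K$-invariant.

By (3) the forms $g_k^*\omega_{k-1}$ are bounded, so the maps $g_{k-1}^{-1}g_k$ have bounded derivatives. A limit $h$ is holomorphic and homotopic to the identity. It is therefore finite of degree one, hence an automorphism, and it lies in $G$. The pair $(\omega,h)$ satisfies (4). In particular $h^*\omega$ is $K$-invariant, so $h$ normalizes $K$ by maximality.

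After composing with an element of $K$, the map $h$ preserves each fiber. On a fiber it normalizes $SO(q)\times S^1$, and thus comes from $O(q,\mathbb R)\times O(2,\mathbb C)$. It cannot exchange the divisors $\{z_\pm=0\}$, which are not homologous in $M$. So it acts on $M/K$, and hence on invariant volume forms $e^{-\varphi}$, as an element of $\mathbb C^*$ does. Equation (4) is now (20). ∎

*Proof of Theorem 3.4.* We show that for large $d$ equation (20) has no solution with $\tau\ge\tau_1$. Suppose it has one, and put $\lambda=a/\tau$.

The density of $m=e^{-f}p$ is proportional to

$$
\exp\big(-(1-\tfrac1\tau)u(x)-\tfrac1\tau u(x-ae_1)\big)\sinh^{q-2}x_2 .
$$

Integrating its $x_1$-derivative gives $(\tau-1)\int y_1\,d\nu\le q$. By (18), $\tau\le3$.

Next we bound $R$ from above. Convexity of $u$ gives $f\ge R-\lambda u_1$. Since $\int e^fdm=1$, (18) implies

$$
R\le q(2d-|\lambda|)+O(\log(d+|\lambda|)). \tag{21}
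$$

Translation in $x_1$ shows that $\int e^{-\tau f}dp=e^{-\tau R}$. If $\tau\ge1$, Jensen's inequality gives $R\le0$. If $\tau\le1$, then $f\ge R-q|\lambda|$ gives

$$
1=\int e^{-f}dp\le e^{(1-\tau)(q|\lambda|-R)}e^{-\tau R}.
$$

In either case

$$
R\le(1-\tau_1)q|\lambda|. \tag{22}
$$

Finally we bound $R$ from below, by showing that too much mass lies near the apex of $\Pi$. Integration by parts in $x_2$ gives

$$
\int u_2\,dp=(q-2)\int\coth x_2\,dp>q-2 .
$$

As $u_2<q$, the set $E=\{u_2\ge q-4\}$ has $p(E)\ge1/2$.

For $x\in E$ let $x'=x+|a|e_2$. By convexity $x'\in E$. Since $\nabla u\in\Pi$,

$$
(q-4)|a|\le u(x')-u(x)\le q|a|,\qquad u(x'-ae_1)-u(x)\le q|a| .
$$

Hence $f(x')\le R+4|\lambda|$. Also $\sinh x_2'\ge e^{|a|}\sinh x_2$, so the density of $p$ at $x'$ is at least $e^{-2|a|}$ times its value at $x$. Integrating over $x\in E$ and using $|a|\le3|\lambda|$, we obtain $m(E)\ge\frac12e^{-R-10|\lambda|}$. On the other hand $|u_1|\le4$ on $E$. By (19),

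$$
(q-4)d\le R+10|\lambda|+O(\log d). \tag{23}
$$

If $|\lambda|>3d$, then (21) makes the right side of (23) negative for large $d$, which is absurd. If $|\lambda|\le3d$, adding $(1-\tau_1)$ times (21) to (22) gives $R\le(1-\tau_1/2)qd+O(\log d)$. Then (23) yields $\tau_1q\le68+O(d^{-1}\log d)$. For large $d$ this contradicts the choice of $q$. Lemmas 7.1 and 7.2 complete the proof. ∎

## Bibliography

[AJL] V. Apostolov, S. Jubert, A. Lahdili, Weighted K-stability and coercivity with applications to extremal Kähler and Sasaki metrics, *Geom. Topol.* **27** (2023), 3229–3302.

[A] T. Aubin, Équations du type Monge–Ampère sur les variétés kählériennes compactes, *Bull. Sci. Math.* **102** (1978), 63–95.

[B] S. Bando, The K-energy map, almost Einstein Kähler metrics and an inequality of the Miyaoka–Yau type, *Tôhoku Math. J.* **39** (1987), 231–235.

[BM] S. Bando, T. Mabuchi, Uniqueness of Einstein Kähler metrics modulo connected group actions, *Adv. Stud. Pure Math.* **10** (1987), 11–40.

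[BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties, *J. Reine Angew. Math.* **751** (2019), 27–89.

[BW] R. Berman, D. Witt Nyström, Complex optimal transport and the pluripotential theory of Kähler–Ricci solitons, arXiv:1401.8264.

[Be] B. Berndtsson, A Brunn–Minkowski type inequality for Fano manifolds and some uniqueness theorems in Kähler geometry, *Invent. Math.* **200** (2015), 149–200.

[Ca] H.-D. Cao, Deformation of Kähler metrics to Kähler–Einstein metrics on compact Kähler manifolds, *Invent. Math.* **81** (1985), 359–372.

[CW] X. Chen, B. Wang, Space of Ricci flows (II), arXiv:1405.6797; Part B in *J. Differential Geom.* **116** (2020), 1–123.

[CL] M. Crandall, T. Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, *Amer. J. Math.* **93** (1971), 265–298.

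[D] T. Darvas, The Mabuchi geometry of finite energy classes, *Adv. Math.* **285** (2015), 182–219.

[DDL] T. Darvas, E. Di Nezza, C. H. Lu, The metric geometry of singularity types, *J. Reine Angew. Math.* **771** (2021), 137–170.

[DR] T. Darvas, Y. A. Rubinstein, Convergence of the Kähler–Ricci iteration, *Anal. PDE* **12** (2019), 721–735.

[De] T. Delcroix, Kähler geometry of horosymmetric varieties, and application to Mabuchi's K-energy functional, *J. Reine Angew. Math.* **763** (2020), 129–199.

[DS] R. Dervan, G. Székelyhidi, The Kähler–Ricci flow and optimal degenerations, *J. Differential Geom.* **116** (2020), 187–203; arXiv:1612.07299.

[DGG] E. Di Nezza, V. Guedj, H. Guenancia, Families of singular Kähler–Einstein metrics, *J. Eur. Math. Soc.* **25** (2023), 2697–2762.

[F] A. Futaki, *Kähler–Einstein metrics and integral invariants*, Lecture Notes in Math. **1314**, Springer, 1988.

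[GT] V. Guedj, T. D. Tô, Kähler families of Green's functions, *J. Éc. polytech. Math.* **12** (2025).

[GZ] V. Guedj, A. Zeriahi, Regularizing properties of the twisted Kähler–Ricci flow, *J. Reine Angew. Math.* **729** (2017), 275–304.

[GPSS] B. Guo, D. H. Phong, J. Song, J. Sturm, Sobolev inequalities on Kähler spaces, arXiv:2311.00221.

[He] W. He, Kähler–Ricci soliton and H-functional, *Asian J. Math.* **20** (2016), 645–664.

[Hi] T. Hisamoto, Geometric flow, multiplier ideal sheaves and optimal destabilizer for a Fano manifold, arXiv:1901.08480.

[Ke] J. Keller, Ricci iterations on Kähler classes, *J. Inst. Math. Jussieu* **8** (2009), 743–768.

[KMM] J. Kollár, Y. Miyaoka, S. Mori, Rational connectedness and boundedness of Fano manifolds, *J. Differential Geom.* **36** (1992), 765–779.

[L] L. Lempert, The principle of least action in the space of Kähler potentials, *Math. Res. Lett.* **29** (2022).

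[MZ] D. Montgomery, L. Zippin, A theorem on Lie groups, *Bull. Amer. Math. Soc.* **48** (1942), 448–452.

[P] G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.

[R] Y. A. Rubinstein, Some discretizations of geometric evolution equations and the Ricci iteration on the space of Kähler metrics, I, arXiv:0709.0990.

[ST] N. Šešum, G. Tian, Bounding scalar curvature and diameter along the Kähler Ricci flow (after Perelman), *J. Inst. Math. Jussieu* **7** (2008), 575–587.

[SzT] G. Székelyhidi, V. Tosatti, Regularity of weak solutions of a complex Monge–Ampère equation, *Anal. PDE* **4** (2011), 369–378.

[T] G. Tian, On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$, *Invent. Math.* **89** (1987), 225–246.

[TZZZ] G. Tian, S. Zhang, Z. Zhang, X. Zhu, Perelman's entropy and Kähler–Ricci flow on a Fano manifold, *Trans. Amer. Math. Soc.* **365** (2013), 6669–6695.

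[TZ1] G. Tian, X. Zhu, A new holomorphic invariant and uniqueness of Kähler–Ricci solitons, *Comment. Math. Helv.* **77** (2002), 297–325.

[TZ2] G. Tian, X. Zhu, Convergence of Kähler–Ricci flow, *J. Amer. Math. Soc.* **20** (2007), 675–699.

[WZ] F. Wang, X. Zhu, Uniformly strong convergence of Kähler–Ricci flows on a Fano manifold, arXiv:2009.10354.

[WaZ] X.-J. Wang, X. Zhu, Kähler–Ricci solitons on toric manifolds with positive first Chern class, *Adv. Math.* **188** (2004), 87–103.

[Y] S.-T. Yau, On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I, *Comm. Pure Appl. Math.* **31** (1978), 339–411.

[Ye] R. Ye, The logarithmic Sobolev inequality along the Ricci flow, arXiv:0707.2424.

[Z] K. Zhang, The Ricci iteration towards cscK metrics, arXiv:2311.15524.

[Zq] Q. S. Zhang, A uniform Sobolev inequality under Ricci flow, *Int. Math. Res. Not.* (2007), rnm056.
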